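\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
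\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Modular units and the geometric Selmer group of the adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We study the Beilinson--Flach elements attached to a non-CM newform and its dual, in any weight $\ge 2$ and any level. We give a basis of their span, and show that the $p$-adic regulator maps this span isomorphically onto $H^1_g(\QQ, \End(V)(1))$, where $V$ is the Galois representation of the newform, provided that no decomposition group acts on $V$ by scalars. This condition always holds in weight 2. The result gives the surjectivity predicted by Bloch and Kato with no restriction on $p$, extending work of Flach, Mildenhall and Langer--Saito.
\end{abstract}

\maketitle

\section{Introduction}

 A basic question about $p$-adic Galois representations is which extensions between them come from algebraic geometry. Such an extension must be unramified at almost all primes and de Rham at $p$; the classes with these two properties form the geometric Selmer group $H^1_g$.

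 Bloch and Kato \cite[Conjecture 5.3]{BK} predict that there is no other constraint, and more precisely that the $p$-adic regulator identifies motivic cohomology with $H^1_g$. In motivic weight $-2$ this group can be infinite-dimensional. The model case is $\QQ_p(1)$, where Kummer theory gives a basis indexed by the prime numbers. The next case to consider is $\End(V)(1)$, for $V$ the Galois representation of a newform. Here Flach \cite{Fl} and Mildenhall \cite{Mi} used modular units to construct a class for each prime of good reduction. To account for all of $H^1_g$ one also needs classes at the bad primes, and one must control their behaviour at $p$, where the modular curve may be far from semistable.

 In this note we do both, for all non-CM newforms of weight $\ge 2$. We show that the monodromy of the class attached to a unit $u$ becomes, on the ordinary locus of the modular curve, multiplication by the valuation of $u$. This holds at $p$ as well as away from $p$. At a prime where the newform is principal series, restriction to the ordinary locus loses no information, and we obtain a class whose trace-free part is ramified at that prime alone. Multiplicity one for local trilinear forms shows that modular units give no other classes; and a theorem of Newton--Thorne \cite{NT} shows that no others are needed.

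 The result is unconditional in weight 2. In higher weight, the comparison with $H^1_g$ requires that no decomposition group acts on $V$ by scalars, which would follow from the Tate conjecture. We prove injectivity of the regulator only on the span of the modular-unit classes, and not on all of motivic cohomology.

 In the last section we apply the theorem to the Fontaine--Mazur conjecture for extensions of $V$ by $V(1)$.

\section{Statements}

 Throughout, $f$ is a newform of weight $k + 2 \ge 2$, of any level and character, without complex multiplication. For each prime $p$ we fix an isomorphism $\Qb_p \cong \CC$, and all cohomology groups have coefficients in this field.

 \subsection{Selmer groups}

  Let $G = \GL_2(\mathbf{A}_f)$. For $U \subset G$ a sufficiently small open compact subgroup, let $Y_U / \QQ$ be the open modular curve and $\cE$ its universal elliptic curve. Cohomology of $Y$ means the direct limit over $U$. We write $\cF$ for the relative motive $\Sym^k h^1(\cE/Y)$ and for its realisations.

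  The Hecke eigenvalues of $f$ cut out a direct summand $\pi \otimes V$ of $H^1(Y_{\Qb}, \cF)$. Here $\pi = \bigotimes' \pi_\ell$ is an irreducible representation of $G$, and $V$ is a 2-dimensional $p$-adic representation of $\Gal(\Qb/\QQ)$. We have $\End(V) = \Qb_p \oplus W$, where $W$ is the trace-free part.

  Let $H^1_g(\QQ, -)$ denote the classes which are unramified at almost all primes and de Rham at $p$. We call such a class \emph{unramified at $\ell$} if it lies in the local Bloch--Kato subspace $H^1_f(\QQ_\ell, -)$, and we use this term also for $\ell = p$.

  Let $D_\ell$ be the Weil--Deligne representation of $V$ at $\ell$, defined by Fontaine's functor if $\ell = p$. By \cite{Ca, Sa}, its Frobenius-semisimplification corresponds to $\pi_\ell$ under the suitably normalised local Langlands correspondence. We put
  \[ \cP = \{ \ell : \pi_\ell \text{ is a principal series representation} \}. \]
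  For $\ell \in \cP$, the representation $D_\ell$ has zero monodromy and is pure of weight $k+1$.

  We say $\ell \in \cP$ is \emph{degenerate} for $V$ if the Weil group acts on $D_\ell$ by scalars. For $\ell \ne p$ this means that the decomposition group acts on $V$ by scalars.

  \begin{lemma}\label{lem:degenerate}
   The prime $p$ is not degenerate. If $k = 0$, no prime is degenerate.
  \end{lemma}

  \begin{proof}
   Suppose $\ell$ is degenerate. After twisting $f$ we may assume that $\pi_\ell$ is unramified. If $\ell = p$, the crystalline Frobenius is scalar, so it preserves the Hodge line. This line has Hodge number $k+1$ and Newton number $(k+1)/2$, contradicting weak admissibility. For any degenerate $\ell$, the Hecke polynomial at $\ell$ has a double root; this is impossible in weight 2 by \cite[Theorem 2.1]{CE}.
  \end{proof}

 \subsection{Beilinson--Flach elements}

  Motivic cohomology of $Y \times Y$ with coefficients in $\cF^\vee \boxtimes \cF$ is defined using the Kuga--Sato varieties $\cE^k \times \cE^k$. It is a smooth representation of $G \times G$; see \cite{KLZ} and \cite[\S 6]{LSZ}. We set
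  \[ \cM(f) = \left( (\pi \boxtimes \pi^\vee) \otimes H^3_{\mot}\big(Y \times Y, \cF^\vee \boxtimes \cF(2)\big) \right)_{G \times G}, \]
  where the subscript denotes coinvariants. Since $Y_U$ is affine, \'etale realisation and the Hochschild--Serre spectral sequence give a regulator
  \[ \reg_p : \cM(f) \to H^1(\QQ, \End(V)(1)). \]

  Let $\cO^\times = \varinjlim_U \cO(Y_U)^\times \otimes \CC$. Applying the coevaluation map of $\cF$ and pushing forward along the diagonal gives maps
  \[ \iota_U : \cO(Y_U)^\times \to H^1_{\mot}(Y_U, \cF^\vee \otimes \cF(1)) \to H^3_{\mot}(Y_U \times Y_U, \cF^\vee \boxtimes \cF(2)). \]
  For $v \in \pi$, $v^\vee \in \pi^\vee$ and $u \in \cO^\times$, all fixed by $U$, we define the \emph{Beilinson--Flach element}
  \[ \BF(v, v^\vee, u) = \vol(U)^{-1} \left[ v \otimes v^\vee \otimes \iota_U(u) \right] \in \cM(f). \]
  This does not depend on $U$: for $U'$ normal in $U$, the pullback of $\iota_U(u)$ is $\sum_{\gamma \in U/U'} (1, \gamma)\, \iota_{U'}(u)$. By transport of structure it is invariant under the diagonal action of $G$. Let $\cB(f)$ be the span of these elements, over all levels and all units. Taking $u \in \QQ^\times$ and $\langle v, v^\vee \rangle = 1$ gives a map $\QQ^\times \otimes \CC \to \cB(f)$.

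 \subsection{Statement of the theorem}

  \begin{mainthm}
   There are elements $\kappa_\ell \in \cB(f)$, indexed by $\ell \in \cP$ and independent of $p$, with the following properties.
   \begin{enumerate}[(i)]
    \item The map $\BF$ induces an isomorphism
    \[ (\pi \otimes \pi^\vee \otimes \cO^\times)_G \xrightarrow{\ \sim\ } \cB(f) = (\QQ^\times \otimes \CC) \oplus \bigoplus_{\ell \in \cP} \CC \kappa_\ell. \]
    \item For every $p$, the trace-free part of $\reg_p(\kappa_\ell)$ is unramified at all primes other than $\ell$. It is ramified at $\ell$ if and only if $\ell$ is not degenerate.
    \item For every $p$, the regulator restricts to a map
    \[ \reg_p : \cB(f) \to H^1_g(\QQ, \End(V)(1)), \]
    which is an isomorphism if and only if no prime is degenerate for $V$. In particular, if $f$ has weight 2, it is an isomorphism for every $p$.
   \end{enumerate}
  \end{mainthm}

  We allow $p = 2$, and $p$ may divide the level to any power.

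  \begin{remark}
   A degenerate prime gives a double root of a Hecke polynomial for some twist of $f$. Coleman and Edixhoven \cite{CE} show that the Tate conjecture excludes this in every weight. Parts (i) and (ii) do not depend on any such assumption.
  \end{remark}

 \subsection{Relation to results of Harris--Scholl and Langer--Saito}

  The map $\BF$ goes back to Beilinson \cite{Be85}. In weight 2, Harris and Scholl \cite{HS} used trilinear forms on reducible representations to compute the dimensions of Beilinson's subspaces, and the integrality of these elements is studied in \cite{Sc00}. The use of local multiplicity one in \S\ref{sect:coinv} is their method, and we claim no novelty for that step.

  For $\ell$ not dividing the level, $\kappa_\ell$ is the class of Flach and Mildenhall, whose construction was extended to higher weights by Weston \cite{We}. For semistable elliptic curves of conductor $N$ and $p \nmid 6N$, Langer and Saito \cite{LS} carried out the local analysis at $p$ needed to compare these classes with $H^1_g$.

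  The new content of the theorem is the determination of the monodromy at every principal-series prime, ramified or not, including $\ell = p$ and in every weight. This is what yields the isomorphism in (iii) with no condition on $p$ or the level. The geometry of the bad fibres that we use is due to Deligne, Carayol \cite{Ca} and Katz--Mazur \cite{KM}.

\section{Coinvariants}\label{sect:coinv}

 Let $\Sigma_\ell$ be the reducible principal series of $\GL_2(\QQ_\ell)$ with subrepresentation the Steinberg representation $\St_\ell$ and with trivial quotient. We use two local results.
 \begin{itemize}
  \item The $\GL_2(\QQ_\ell)$-coinvariants of $\pi_\ell \otimes \pi_\ell^\vee \otimes \Sigma_\ell$ are 1-dimensional. See \cite[\S 1]{HS}, or \cite[Theorem 3.1]{Lo}.
  \item The coinvariants of $\pi_\ell \otimes \pi_\ell^\vee \otimes \St_\ell$ are 1-dimensional if $\ell \in \cP$, and zero otherwise. This is Prasad's dichotomy \cite{Pr}: for $\ell \notin \cP$, the Jacquet--Langlands transfer of the triple has an obvious invariant form.
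 \end{itemize}

 Put $Q = (\pi \otimes \pi^\vee \otimes \cO^\times)_G$, and let $Q_0$ be the image of $\QQ^\times \otimes \CC$ in $Q$.

 \begin{proposition}\label{prop:span}
  We have $Q / Q_0 = \sum_{\ell \in \cP} Q_\ell$, where $\dim Q_\ell \le 1$, and $Q_\ell$ contains the image of $v \otimes v^\vee \otimes u$ whenever $u$ is a unit on $Y_0(\ell^n)$ for some $n$.
 \end{proposition}

 \begin{proof}
  Let $\cI = \bigotimes'_\ell \Sigma_\ell$, and let $\cI^0$ be the kernel of $\cI \to \CC$. By the Manin--Drinfeld theorem, taking divisors gives an exact sequence
  \[ 0 \to (\QQ^{\mathrm{ab}})^\times \otimes \CC \to \cO^\times \to \cI^0 \oplus \cI' \to 0, \]
  where $\cI'$ is a sum of representations with nontrivial central characters (see \cite{HS} or \cite[\S 6.2]{Lo}). We tensor with $\pi \otimes \pi^\vee$ and take coinvariants. The summand $\cI'$ contributes nothing. The first term is a sum of characters $\eta \circ \det$, and only $\eta = 1$ contributes, since $f$ is not CM. Hence $Q / Q_0 = (\pi \otimes \pi^\vee \otimes \cI^0)_G$.

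  Now $\cI^0$ is the sum of its subrepresentations $\cI_\ell = \St_\ell \otimes \bigotimes'_{q \ne \ell} \Sigma_q$. By the local results, $(\pi \otimes \pi^\vee \otimes \cI_\ell)_G$ has dimension $\le 1$, and vanishes for $\ell \notin \cP$. Let $Q_\ell$ be its image. A unit on $Y_0(\ell^n)$ is fixed by the centre and by $\GL_2(\ZZ_q)$ for all $q \ne \ell$, so its divisor lies in $\cI_\ell$.
 \end{proof}

\section{Monodromy on the ordinary locus}

 \subsection{Kummer sheaves}\label{sect:kummer}

  A unit $u$ on $Y_U$ defines an extension of sheaves $0 \to \Qb_p(1) \to \cK_u \to \Qb_p \to 0$. Taking cohomology of $Y_{U, \Qb}$, we obtain
  \begin{equation}\label{eq:kummer}
   H^0(\cF) \to H^1(\cF)(1) \to H^1(\cF \otimes \cK_u) \to H^1(\cF) \to 0.
  \end{equation}
  The first term has weight $k$, so it maps to zero in the summand $\pi^U \otimes V(1)$, which has weight $k - 1$. Pulling back and pushing out therefore gives an extension
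  \[ 0 \to \pi^U \otimes V(1) \to E_u \to \pi^U \otimes V \to 0, \]
  whose class is additive in $u$.

  Under the K\"unneth formula and Poincar\'e duality, $\iota_U(u)$ is the morphism $R\Gamma_c(\cF) \to R\Gamma(\cF)(1)[1]$ given by cup product with the Kummer class of $u$. Thus $\reg_p \BF(v, v^\vee, u)$ is the matrix coefficient of $[E_u]$ at $(v, v^\vee)$, up to a normalising constant which we take to be 1.

  We can also describe \eqref{eq:kummer} with constant coefficients. Consider the pair
  \begin{equation}\label{eq:pair}
   X = \cE^k \times \mathbf{G}_m \times \mathbf{A}^1, \qquad Z_u = \{ t = 1, s = 0 \} \sqcup \{ t = u, s = 1 \},
  \end{equation}
  where $t$ and $s$ are the last two coordinates. Then $H^1(\cF \otimes \cK_u)$ is the summand of $H^{k+2}(X_{\Qb}, Z_{u, \Qb})(1)$ cut out by Scholl's projector on $\cE^k$ \cite{Sc90}, and \eqref{eq:kummer} comes from the long exact sequence of the pair. In particular $E_u$ is unramified almost everywhere and de Rham at $p$. So $\reg_p$ maps $\cB(f)$ into $H^1_g$.

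  For $\ell \in \cP$, the monodromy operator of $E_u$ at $\ell$ defines an endomorphism
  \[ N_u \in \End(\pi^U \otimes D_\ell). \]
  It is additive in $u$, and we normalise it so that the constant unit $\ell$ gives the identity. Its matrix coefficient at $(v, v^\vee)$ lies in $\End(D_\ell)$; we call this the \emph{monodromy at $\ell$} of $v \otimes v^\vee \otimes u$. Since $V$ is potentially unramified at $\ell$ (potentially crystalline if $\ell = p$), the trace-free part of $\reg_p \BF(v, v^\vee, u)$ is unramified at $\ell$ exactly when this monodromy is scalar.

  A Dirichlet character $\eta$ defines a locally constant function on $Y_{\Qb}$. Multiplication by this function is compatible with \eqref{eq:kummer}, and identifies the matrix coefficients for $f$ with those for its twist. So we may twist $f$ freely in computing them. \emph{We assume from now on that, for each $\ell \in \cP$, the representation $\pi_\ell$ is induced from characters $\alpha_\ell, \beta_\ell$ with $\alpha_\ell$ unramified.} Let $\ell^{c_\ell}$ be the conductor of $\beta_\ell$. We fix $K = \prod K_q$ with $\pi^K \ne 0$, such that for $\ell \in \cP$ the factor $K_\ell$ is the principal congruence subgroup of level $\ell^{c_\ell}$.

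 \subsection{Restriction to the special fibre}\label{sect:restriction}

  Let $L / \QQ_\ell$ be finite, and let $\mathcal{X}$ be a smooth $\cO_L$-scheme, not necessarily proper. For its geometric special fibre we use \'etale cohomology if $\ell \ne p$, and rigid cohomology if $\ell = p$. Restriction to the tube of the special fibre gives a map
  \[ r : \mathrm{WD}\left( H^i(\mathcal{X}_{\Qb_\ell}) \right) \to H^i(\mathcal{X}_{\overline{\mathbf{F}}_\ell}), \qquad \text{with } r \circ N = 0. \]
  It is Weil-equivariant and functorial, also for automorphisms which act nontrivially on $L$. It comes from a map of complexes, so it applies to smooth pairs too.

  For $\ell \ne p$ these statements follow from the local acyclicity of smooth morphisms. For $\ell = p$ they follow from three results.
  \begin{itemize}
   \item The functor $D_{\mathrm{pst}}$ takes the \'etale cohomology of an algebraic variety to its Hyodo--Kato cohomology, by a comparison which is natural at the level of complexes \cite{Be13}.
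   \item This Hyodo--Kato cohomology agrees with that of the analytification, compatibly with Frobenius, monodromy and the Galois action \cite[Theorem 5.3]{Sh}. As the analytification is partially proper, one may use the overconvergent theory \cite{CN}.
   \item Overconvergent Hyodo--Kato cohomology is functorial in smooth dagger varieties, and becomes de Rham cohomology over $\CC_p$. For the generic fibre of a smooth weak formal scheme it is the rigid cohomology of the special fibre, with $N = 0$ \cite{CN}.
  \end{itemize}
  In particular, for $\ell = p$ the map $r$ becomes restriction in de Rham cohomology after extending scalars.

 \subsection{The ordinary locus}

  Fix $\ell \in \cP$, and write $c = c_\ell$ and $D = D_\ell$. Let $U = U^\ell U_\ell$, with $U^\ell$ a sufficiently small principal congruence subgroup. We take $U_\ell$ to be $K_\ell$; if $c = 0$, we also allow the Iwahori subgroup.

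  We base-change the Katz--Mazur model of $Y_U$ to $\ZZ_\ell[\mu_{\ell^c}]$, normalise it, and remove the supersingular points. The result is smooth \cite[Chapter 13]{KM}, and we write $Y_U^{\ord}$ for its geometric special fibre. Applying \S\ref{sect:restriction} to $\cE^k$ gives a map
  \[ r : \mathrm{WD}\left( H^1(Y_{U, \Qb_\ell}, \cF) \right) \to H^1(Y_U^{\ord}, \cF). \]
  It commutes with the Hecke operators at primes away from $\ell p$ and the level.

  \begin{lemma}\label{lem:injective}
   If $U_\ell = K_\ell$, then $r$ is injective on $\pi^U \otimes D$.
  \end{lemma}

  \begin{proof}
   We use \'etale cohomology if $\ell \ne p$, and de Rham cohomology if $\ell = p$. By excision, $\ker(r)$ is a quotient of $H^1_c(T, \cF)$, where $T$ is the tube of the supersingular locus. The cusps contribute nothing: they form a relative \'etale divisor in the smooth locus of the compactified model, around which $\cF$ has unipotent monodromy. (Use Abhyankar's lemma if $\ell \ne p$, and \cite{BC} if $\ell = p$.)

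   The tube $T$ is a disjoint union of copies of the Lubin--Tate curve $\LT_c$ of level $\ell^c$. On each copy $\cF$ is constant, being pulled back from a residue disc at level prime to $\ell$. So, as a representation of $\Gamma = \GL_2(\ZZ/\ell^c)$, the space $H^1_c(T, \cF)$ is a sum of copies of $H^1_c(\LT_c)$. If $c = 0$, then $\LT_c$ is an open disc and this space is zero.

   Suppose $c \ge 1$. Then $\tau = \pi_\ell^{K_\ell}$ is the irreducible representation of $\Gamma$ induced from $1 \boxtimes \beta_\ell$, and it suffices to show that $\tau$ does not occur in $H^1_c(\LT_c)$. By the theorem of Deligne and Carayol \cite{Ca}, every constituent of the \'etale $H^1_c(\LT_c)$ occurs in a discrete series representation of $\GL_2(\QQ_\ell)$. A representation containing $\tau$ has conductor exponent $\le c$, and its central character has conductor exponent $c$. But the conductor exponent of a discrete series representation is at least twice that of its central character (this is immediate for twists of $\St_\ell$, and see \cite{Tu} for supercuspidals). This proves the lemma for $\ell \ne p$.

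   Finally, $\Gamma$ has the same character on the de Rham and \'etale versions of $H^1_c(\LT_c)$. Indeed, $\LT_c$ is a wide open curve, and we may choose a $\Gamma$-stable semistable covering. In either theory, $H^1_c$ then has a filtration whose graded pieces are the $H^1$ of the smooth projective components of the reduction, and spaces determined by the dual graph. The traces on the former are independent of the theory, by the Lefschetz formula.
  \end{proof}

  \begin{proposition}\label{prop:monodromy}
   Let $C$ be a union of components of $Y_U^{\ord}$, stable under the above Hecke operators, and let $r_C$ be the component of $r$ on $C$. Suppose that $\ell^{-m} u$ is a unit along $C$, for some $m \in \ZZ$. Then on $\pi^U \otimes D$ we have
   \[ r_C \circ N_u = m \, r_C. \]
  \end{proposition}

  \begin{proof}
   Replacing $u$ by $\ell^{-m} u$ subtracts $m$ from $N_u$, so we may assume $m = 0$. Then the pair \eqref{eq:pair} extends to a smooth pair over the open part of the model whose special fibre is $C$. So \S\ref{sect:restriction} maps the sequence \eqref{eq:kummer} to the corresponding sequence on $C$.

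   Let $a \in \pi^U \otimes D$, and lift it to $\tilde a \in \mathrm{WD}(H^1(\cF \otimes \cK_u))$. Since $N a = 0$, the element $N \tilde a$ is the image of some $b \in \mathrm{WD}(H^1(\cF))$. By definition, $N_u(a)$ is the $\pi$-component of $b$. As $r_C(N \tilde a) = 0$, the class $r_C(b)$ lies in the image of
   \[ H^0(C, \cF)(-1) \to H^1(C, \cF), \]
   so it has Frobenius weight $k + 2$.

   Projection to the $\pi$-component is given by a Hecke operator, which commutes with $r_C$ and with Frobenius. Hence $r_C(N_u a)$ also has weight $k + 2$. But $D$ is pure of weight $k + 1$, so $r_C(N_u a) = 0$.
  \end{proof}

 \subsection{The units}

  For $\ell \in \cP$, put $n = \max(c_\ell, 1)$. Let $A \subset \cE$ be the universal cyclic subgroup of order $\ell^n$ over $Y_0(\ell^n)$; at full level $\ell^n$ we take $A$ to be generated by the first basis vector. Let $\phi : \cE \to \cE / A$ be the quotient map. Viewing the discriminant $\Delta$ as a section of $\omega^{\otimes 12}$, we set
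  \[ u_\ell = \phi^* \Delta(\cE / A) \,/\, \Delta(\cE). \]
  This is a unit over $\ZZ[1/\ell]$, since $\phi$ is \'etale there. Along an ordinary component in characteristic $\ell$, where the connected part of $A$ has order $\ell^j$, the map $\phi^*$ on $\omega$ is $\ell^j$ times a unit. So $u_\ell$ has valuation $12 j$ along that component.

  \begin{lemma}\label{lem:away}
   Let $q \in \cP$ with $q \ne \ell$, and suppose $v, v^\vee$ are fixed by $K_q$. Then $v \otimes v^\vee \otimes u_\ell$ has zero monodromy at $q$.
  \end{lemma}

  \begin{proof}
   Choose $U$ fixing all three vectors, with $U_q = K_q$. Apply Proposition \ref{prop:monodromy} at the prime $q$, with $C = Y_U^{\ord}$ and $m = 0$, and then Lemma \ref{lem:injective}.
  \end{proof}

\section{Unramified principal series}

 We first suppose $c_\ell = 0$. The following is the computation of Flach and Mildenhall, in a form which also covers $\ell = p$.

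 \begin{proposition}\label{prop:unramified}
  There are $v \in \pi$ and $v^\vee \in \pi^\vee$, independent of $p$ and fixed by $K_q$ for all $q \ne \ell$, such that the monodromy of $v \otimes v^\vee \otimes u_\ell$ at $\ell$ is a nonzero multiple of the geometric Frobenius $F$ on $D_\ell$.
 \end{proposition}

 \begin{proof}
  Let $U \subset K$ have $U_\ell = \GL_2(\ZZ_\ell)$, and let $U_0 \subset U$ be the subgroup of Iwahori level at $\ell$. Let $p_1, p_2 : Y_{U_0} \to Y_U$ send $(E, A)$ to $E$ and $E / A$ respectively. We use $\phi$ to define $p_2^*$ on cohomology with coefficients in $\cF$. The maps $p_2^*$ and $p_{1*}$ come from the action of $G$, so on $\pi \otimes V$ they act through the first factor.

  We have $Y_{U_0}^{\ord} = C_\mu \sqcup C_{\mathrm{et}}$, according to whether $A$ is connected or \'etale. The valuations of $u = u_\ell$ on these two pieces are $12$ and $0$. On $C_\mu$, the map $p_1$ is an isomorphism onto $Y_U^{\ord}$, under which $p_2$ is the Frobenius map and $\phi$ is the relative Frobenius of $\cE$.

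  The trace map $p_{1*}$ commutes with restriction to the ordinary tubes. Let $a \in \pi^U \otimes D_\ell$. By Proposition \ref{prop:monodromy}, the class $N_u p_2^* a$ restricts to zero on $C_{\mathrm{et}}$, and to $12\, p_2^* r(a)$ on $C_\mu$. Hence
  \[ r(p_{1*} N_u p_2^* a) = 12 F r(a) = r(12 F a). \]
  Lemma \ref{lem:injective} now gives $p_{1*} N_u p_2^* = 1 \otimes 12 F$. Choose $K$-fixed vectors $w \in \pi$ and $w^\vee \in \pi^\vee$ with $\langle w, w^\vee \rangle \ne 0$, and take $v = p_2^* w$ and $v^\vee = w^\vee$.
 \end{proof}

\section{Ramified principal series}

 We now suppose $c = c_\ell \ge 1$. In this case inertia acts on $D = D_\ell$ by two distinct characters, and it takes over the role of Frobenius.

 \begin{proposition}\label{prop:ramified}
  For each $p$, there are $K$-fixed vectors $v \in \pi$ and $v^\vee \in \pi^\vee$ such that the monodromy of $v \otimes v^\vee \otimes u_\ell$ at $\ell$ is not scalar.
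 \end{proposition}

 \begin{proof}
  Take $U$ normal in $K$ with $U_\ell = K_\ell$. We recall the description of $Y_U^{\ord}$ from \cite[\S 13.7]{KM}. Omitting the level structure away from $\ell$, a point is a tuple $(E, P_1, P_2, \zeta)$. Here $E$ is an ordinary elliptic curve, $(P_1, P_2)$ is a Drinfeld basis of $E[\ell^c]$, and $\zeta \in \Qb_\ell$ is the primitive $\ell^c$-th root of unity given by the Weil pairing on the corresponding part of the normalised model. We have
  \[ Y_U^{\ord} = \bigsqcup_{x \in \mathbf{P}^1(\ZZ/\ell^c)} C_x, \]
  where $C_x$ is the locus on which the map $(\ZZ/\ell^c)^2 \to E(\overline{\mathbf{F}}_\ell)$ has kernel $x$. These pieces are stable under the Hecke operators away from $\ell$, and are permuted transitively by $\Gamma = \GL_2(\ZZ/\ell^c)$. Let $C_0$ be the piece on which $P_1 = 0$. The unit $u = u_\ell$ has valuation $12 c$ on $C_0$, and a smaller constant valuation on each other $C_x$.

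  Put $M = \pi^K \otimes D$. It is stable under $\Gamma$, and also under $N_u$, since $u$ is fixed by $K$. By Lemma \ref{lem:injective} we may regard $M$ as a subspace of $\bigoplus_x H^1(C_x, \cF)$. By Proposition \ref{prop:monodromy}, $N_u$ acts on the $x$-th coordinate as the valuation of $u$ on $C_x$. So the projection $e$ onto $H^1(C_0, \cF)$ is given on $M$ by a polynomial in $N_u$, and in particular preserves $M$. Moreover $e M \ne 0$, since $M$ is nonzero and $\Gamma$ permutes the $C_x$ transitively.

  Suppose that all the matrix coefficients of $N_u$ on $M$ are scalar. Then $N_u$ lies in $\End(\pi^K) \otimes 1$, and so does $e$. Thus $e M = M' \otimes D$ for some nonzero subspace $M' \subset \pi^K$.

  An element $\sigma$ of inertia acts on $Y_U^{\ord}$ by
  \[ (E, P_1, P_2, \zeta) \mapsto (E, P_1, P_2, \zeta^a) \]
  for some $a \in (\ZZ/\ell^c)^\times$. The matrix $\gamma = \operatorname{diag}(a, 1) \in \Gamma$ acts by
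  \[ (E, P_1, P_2, \zeta) \mapsto (E, a P_1, P_2, \zeta^a). \]
  These maps agree on the reduced curve $C_0$, and both lift to the identity on $E$. So they agree on $H^1(C_0, \cF)$. It follows that $1 \otimes \sigma = \gamma \otimes 1$ on $M' \otimes D$, which forces $\sigma$ to act on $D$ as a scalar. This is false for some $\sigma$, since $c \ge 1$.
 \end{proof}

\section{Proof of the Main Theorem}

 We first compute the target of the regulator. For $\ell \ne p$, we set $H^1_g(\QQ_\ell, -) = H^1(\QQ_\ell, -)$. Let
 \[ R_\ell = H^1_g(\QQ_\ell, W(1)) \,/\, H^1_f(\QQ_\ell, W(1)). \]

 \begin{lemma}\label{lem:selmer}
  Localisation is an isomorphism $H^1_g(\QQ, W(1)) \cong \bigoplus_\ell R_\ell$. The dimension of $R_\ell$ is $0$ if $\ell \notin \cP$; it is $3$ if $\ell$ is degenerate; and it is $1$ otherwise.
 \end{lemma}

 \begin{proof}
  The representation $W$ is self-dual. For $\ell \ne p$, the space $R_\ell$ is dual to $H^1_f(\QQ_\ell, W)$, which has the same dimension as $H^0(\QQ_\ell, W)$. For $\ell = p$, it is dual to $D_{\mathrm{cris}}(W) / (1 - \varphi)$, by \cite[\S 3.8]{BK}. In both cases $\dim R_\ell$ is the dimension of the space of trace-free endomorphisms of the Weil--Deligne representation $D_\ell$. This gives the stated values.

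  Newton and Thorne \cite{NT} prove that $H^1_f(\QQ, W) = 0$ for every non-CM newform of weight $\ge 2$ and every prime $p$. We have $H^0(\QQ, W) = H^0(\QQ, W(1)) = 0$, so Poitou--Tate duality \cite[\S II.2.2]{FPR} gives
  \[ \dim H^1_f(\QQ, W) - \dim H^1_f(\QQ, W(1)) = \dim D_{\mathrm{dR}}(W) / \mathrm{Fil}^0 - \dim H^0(\mathbf{R}, W) = 1 - 1 = 0. \]
  Hence the kernel $H^1_f(\QQ, W(1))$ of localisation is zero. By the same duality, its cokernel embeds in the dual of $H^1_f(\QQ, W)$, so it is zero too.
 \end{proof}

 \begin{proof}[Proof of the Main Theorem]
  For each $\ell \in \cP$, let $x_\ell \in Q$ be the class of the tensor $v \otimes v^\vee \otimes u_\ell$ given by Proposition \ref{prop:unramified} or \ref{prop:ramified}, \emph{applied with $p = \ell$}. Let $\kappa_\ell$ be its image in $\cB(f)$.

  (i) For $p = \ell$, the monodromy of $x_\ell$ at $\ell$ is not scalar; when $c_\ell = 0$ this uses Lemma \ref{lem:degenerate}. Elements of $Q_0$ have scalar monodromy. Hence $x_\ell$ spans $Q_\ell$, and Proposition \ref{prop:span} shows that $Q$ is spanned by $Q_0$ and the $x_\ell$.

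  Suppose $a + \sum a_\ell \kappa_\ell = 0$ in $\cM(f)$, with $a \in \QQ^\times \otimes \CC$ and $a_\ell \in \CC$. Apply the $\ell$-adic regulator, and take the trace-free part of the monodromy at $\ell$. By Lemma \ref{lem:away}, only $\kappa_\ell$ contributes, so $a_\ell = 0$. The regulator of $a$ is its Kummer class times the identity of $V$, so $a = 0$ as well. This proves (i).

  (ii) Now fix any $p$. The trace-free part of $\reg_p(\kappa_\ell)$ is unramified at $q \notin \cP$, since $R_q = 0$. It is unramified at $q \in \cP \setminus \{\ell\}$ by Lemma \ref{lem:away}. If $c_\ell = 0$, the assertion at $\ell$ is Proposition \ref{prop:unramified}. If $c_\ell \ge 1$, then $\ell$ is not degenerate, and Proposition \ref{prop:ramified} gives an element with non-scalar monodromy at $\ell$. This element lies in $Q_0 + \CC x_\ell$, by Proposition \ref{prop:span}; so $x_\ell$ has non-scalar monodromy too.

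  (iii) We saw in \S\ref{sect:kummer} that the image lies in $H^1_g$. By Kummer theory, $\QQ^\times \otimes \CC$ maps isomorphically onto the summand $H^1_g(\QQ, \Qb_p(1))$. By (ii) and Lemma \ref{lem:selmer}, the induced map on the quotients is a direct sum of maps $\CC \kappa_\ell \to R_\ell$, for $\ell \in \cP$. Such a map is an isomorphism if and only if $\ell$ is not degenerate.
 \end{proof}

\section{An application to the Fontaine--Mazur conjecture}

 The conjecture of Fontaine and Mazur \cite{FM} concerns irreducible representations. Its natural extension to reducible ones allows the cohomology of pairs of varieties. Our theorem gives a family of 4-dimensional cases of this extension.

 \begin{theorem}
  Suppose $f$ has weight 2, or more generally that no prime is degenerate for $V$. Let $\rho$ be an extension of $V$ by $V(1)$ which is unramified at almost all primes and de Rham at $p$. Then $\rho$ is a subquotient of $H^{k+2}(X_{\Qb}, Z_{\Qb})(1)$, for a smooth variety $X / \QQ$ and a smooth closed subvariety $Z$.
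 \end{theorem}

 \begin{proof}
  By the Main Theorem, the class of $\rho$ is a finite sum of matrix coefficients of classes $[E_{u_i}]$. So $\rho$ is obtained from $\bigoplus_i E_{u_i}$ by a pullback and a pushout; as $V$ is irreducible, it is a subquotient of this sum. (If $\rho$ is split, take $u = 1$.) Now let $(X, Z)$ be the disjoint union of the pairs \eqref{eq:pair} for the units $u_i$.
 \end{proof}

 \begin{remark}
  Let $f$ have weight 2, and let $S$ be a finite set of primes. By the Main Theorem, the elements of $\cB(f)$ whose regulator is unramified outside $S$ form a space of dimension $\# S + \#(S \cap \cP)$. This equals $\ord_{s = 0} L^S(\pi \times \pi^\vee, s)$, as the Bloch--Kato conjectures predict. Indeed, the finite $L$-function is holomorphic and nonzero at $s = 0$, while its local factor at $\ell$ has a double pole there if $\ell \in \cP$, and a simple pole otherwise.
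 \end{remark}

\end{document}
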